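\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,hmargin=28mm,vmargin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathcal Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\title{Face numbers and log-concavity for $\gamma$-vectors of preorders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhong and Thawinrak showed that support enumerators of finite preorders
are $\gamma$-positive. We prove that the $\gamma$-vector of every
preorder is the face vector of a balanced simplicial complex.
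For all arbors, and more generally for preorders given by reachability
in an oriented forest, we prove that it is log-concave. On $n$ elements
it satisfies
$\gamma_j^2\ge\bigl(1+\frac{n}{j(n-2j)}\bigr)\gamma_{j-1}\gamma_{j+1}$,
and the numerator $n$ cannot be raised beyond $n+2$.
Real-rootedness fails even for arbors: the zeros of their support
enumerators are dense in the complex plane.
\end{abstract}

\section{Introduction}

Fix a set $E$ with $n$ elements and a preorder $\tau$ on it, with
relation $\preceq$. The polytope $\Q_\tau$ consists of the vectors
$x\in\mathbb R_{\ge0}^E$ such that $\sum_{i\in I}x_i\le|I|$ for all
order ideals $I$. Its support enumerator is
\[
 H_\tau(t)=\sum_{x\in\Q_\tau\cap\Z^E}t^{|\supp(x)|},
\]
where $\supp(x)=\{i:x_i>0\}$. A \emph{disjoint matchable pair} of size
$j$ is a pair $(P,N)$ of disjoint $j$-subsets of $E$ admitting a
bijection $\mu:N\to P$ with $r\preceq\mu(r)$ for all $r\in N$.
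We call the elements of $N$ sources and those of $P$ targets.
An \emph{arbor} is a rooted tree whose vertices are the blocks of a
partition of $E$. We view it as the preorder in which $r\preceq s$
when the block of $r$ equals, or descends from, the block of $s$.

The polynomial $H_\tau$ was defined by Chapoton for arbors \cite{Cha}
and by Athanasiadis and Chapoton in general \cite{AC}.
Zhong \cite[Theorem~1 and its proof]{Zhong} settled their
$\gamma$-positivity conjecture by showing that
\begin{equation}\label{eq:gamma}
 H_\tau(t)=\sum_{j=0}^{\lfloor n/2\rfloor}\gamma_{\tau,j}\,t^j(1+t)^{n-2j},
\end{equation}
where $\gamma_{\tau,j}$ is the number of disjoint matchable pairs of
size $j$. Put $\Gamma_\tau(q)=\sum_j\gamma_{\tau,j}q^j$.
Thawinrak \cite{Tha} also proved $\gamma$-positivity, and showed in
addition that $H_\tau$ is ultra log-concave and that $\Gamma_\tau$
is the face polynomial of a simplicial complex.
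The polynomials $H_\tau$ and $\Gamma_\tau$ are real-rooted for octopus
arbors \cite[Section~2]{AXY}. The conjecture that this holds for all
preorders \cite[Conjecture~5.3]{AC} was disproved by Patel
(see \cite[Example~4]{Zhong}) and by Thawinrak \cite{Tha}.

For a simplicial complex $\Delta$, let $f_k(\Delta)$ count the faces
with $k$ elements, so that the face polynomial is
$\sum_kf_k(\Delta)q^k$. If this polynomial has degree $d$, then
$\Delta$ is \emph{balanced} when its graph is $d$-colorable.

We call $\tau$ \emph{tree-like} if there are a finite forest $F$ with
oriented edges and a map $\phi:E\to V(F)$ such that $r\preceq s$ exactly
when $F$ has a directed path, possibly of length zero, from $\phi(r)$
to $\phi(s)$. The map need not be injective or surjective.
Every arbor is tree-like, with edges oriented toward the root.
So are zig-zag posets, all other posets whose Hasse diagram is a forest,
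and ordinal sums of two antichains.

\begin{theorem}\label{thm:main}
Let $\tau$ be a preorder on $n$ elements.
\begin{enumerate}
\item[\rm(a)] $\Gamma_\tau$ is the face polynomial of a balanced
simplicial complex.
\item[\rm(b)] If $\tau$ is tree-like, then for $0<j<n/2$,
\begin{equation}\label{eq:lc}
 \gamma_{\tau,j}^2\ge
 \Bigl(1+\frac{n}{j(n-2j)}\Bigr)\gamma_{\tau,j-1}\gamma_{\tau,j+1}.
\end{equation}
In particular, the $\gamma$-vector of every arbor is log-concave and
unimodal.
\end{enumerate}
\end{theorem}

Part (a) strengthens the Kruskal--Katona inequalities given by
\cite{Tha} to the Frankl--F\"uredi--Kalai inequalities \cite{FFK}.
This is the property that Nevo and Petersen conjectured for
$\gamma$-vectors of flag spheres \cite{NP}.

The factor in \eqref{eq:lc} exceeds $1+1/j$, so even the sequence
$j!\,\gamma_{\tau,j}$ is log-concave. For even $n$, replacing the
numerator $n$ by $n+2$ gives Newton's inequality in degree $n/2$.
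That inequality is an equality for $n/2$ disjoint two-element chains,
where $\Gamma_\tau=(1+q)^{n/2}$. Thus the numerator in \eqref{eq:lc}
is within $2$ of the best possible. The next result shows that
\eqref{eq:lc} cannot be deduced from the location of the zeros.

\begin{theorem}\label{thm:zeros}
As $T$ ranges over arbors with three levels, the zeros of $\Gamma_T$
are dense in $\C$, and so are the zeros of $H_T$.
\end{theorem}

We have not been able to decide whether $\Gamma_\tau$ is log-concave
for every preorder. Besides the tree-like case, this holds for posets
without three-element chains. There $\Gamma_\tau$ enumerates the
matchable pairs of a bipartite graph, and \cite[Theorem~A]{RU} or
\cite[Theorems~1 and~2]{Tha} applies.

Section~\ref{sec:complex} proves part (a) by adapting Frohmader's
argument for flag complexes \cite{Fro} to a complex of matchings that
need not be flag. Section~\ref{sec:lc} proves part (b). It uses an
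induction on boxes due to Leake and Mohammadi Yekta
\cite[Section~3.1]{LY}, who extended an argument of Csikv\'ari and
Imolay \cite{CI} to unimodular systems. The disjointness of sources
and targets makes our system non-unimodular in general, and we use a
decomposition into paths instead. An averaging step then produces the
factor in \eqref{eq:lc}. Section~\ref{sec:zeros} proves
Theorem~\ref{thm:zeros} and exhibits an arbor on $63$ elements
with nonreal zeros.

\section{The matching complex}\label{sec:complex}

A family of sets is \emph{$d$-colorable} if its ground set can be
colored with $d$ colors so that no member repeats a color.
The \emph{shadow} of a family of $k$-sets consists of the
$(k-1)$-subsets of its members. For $0\le k\le d$, let
$\mathcal L_{d,k}$ list, in colexicographic order, the $k$-sets of
positive integers whose elements are distinct modulo $d$.

We use the Frankl--F\"uredi--Kalai theorem \cite{FFK} in the following
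form; see also \cite[Section~3]{Fro}. The shadow of an initial segment
of $\mathcal L_{d,k}$ is an initial segment of $\mathcal L_{d,k-1}$,
and no $d$-colorable family with the same number of $k$-sets has a
smaller shadow.

For a complex $\Delta$ whose faces have at most $d$ elements, let
$K_d(\Delta)$ consist of the first $f_k(\Delta)$ members of
$\mathcal L_{d,k}$, for all $0\le k\le d$. This family is $d$-colorable.
For flag complexes the next proposition is due to Frohmader \cite{Fro},
and we follow his decomposition.

\begin{proposition}\label{prop:clique}
Let $d\ge1$. If the graph of a simplicial complex $\Delta$ has no clique
on $d+1$ vertices, then $K_d(\Delta)$ is a simplicial complex.
\end{proposition}

\begin{proof}
We induct on $d$. The claim is clear if $d=1$ or if $\Delta$ has no
vertices. Otherwise fix $k$ with $2\le k\le d$. By the
Frankl--F\"uredi--Kalai theorem, it suffices to construct a
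$d$-colorable family of $f_k(\Delta)$ sets of size $k$ whose shadow
has at most $f_{k-1}(\Delta)$ members.

Choose a vertex $v_0$ lying in the largest number of $k$-element faces.
Let $\Delta'$ be the subcomplex induced on the neighbors of $v_0$, and
let $v_1,\ldots,v_m$ be the vertices other than $v_0$ and its neighbors.
For $0\le i\le m$, put
\[
 \Delta_i=\bigl\{G:G\cap\{v_0,\ldots,v_i\}=\varnothing,\
                   G\cup\{v_i\}\in\Delta\bigr\}.
\]
Sorting the faces outside $\Delta'$ by the first $v_i$ they contain gives
\begin{equation}\label{eq:faces}
 f_h(\Delta)=f_h(\Delta')+\sum_{i=0}^mf_{h-1}(\Delta_i)\qquad(h\ge1).
\end{equation}
A clique in $\Delta'$ extends by $v_0$ to a clique in $\Delta$, and a
clique in $\Delta_i$ extends by $v_i$. By induction,
$K'=K_{d-1}(\Delta')$ and $K^i=K_{d-1}(\Delta_i)$ are therefore
simplicial complexes. The choice of $v_0$ and the inclusion
$\Delta_0\subseteq\Delta'$ give
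\[
 f_{k-1}(\Delta_i)\le f_{k-1}(\Delta_0)\le f_{k-1}(\Delta').
\]
Hence every $(k-1)$-element face of $K^i$ belongs to $K'$.

Take new vertices $w_0,\ldots,w_m$, all with one new color.
Our family consists of the $k$-element faces of $K'$ and the sets
$G\cup\{w_i\}$ with $G\in K^i$ and $|G|=k-1$. It is $d$-colorable and
has $f_k(\Delta)$ members by \eqref{eq:faces}. A member of its shadow
is either a $(k-1)$-element face of $K'$ or a set $G\cup\{w_i\}$ with
$G\in K^i$ and $|G|=k-2$. By \eqref{eq:faces}, there are
$f_{k-1}(\Delta)$ sets of these two kinds.
\end{proof}

A complex with face polynomial $\Gamma_\tau$ exists by \cite{Tha}.
We give a construction because we need to control the cliques of its
graph.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $d=\deg\Gamma_\tau$. We may assume that $d\ge1$.
An \emph{arc} is a pair $(r,s)$ with $r\preceq s$ and $r\ne s$, and a
\emph{matching} is a set of arcs no two of which share an element
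of $E$. A matching with $j$ arcs realizes the disjoint matchable pair
of size $j$ formed by its heads and its tails, and every such pair is
realized. Thus every matching has at most $d$ arcs.

Give the arcs distinct powers of $2$ as weights. Each disjoint matchable
pair is then realized by a unique matching of least total weight. Let
$\Delta$ be the set of these matchings, so that
$f_j(\Delta)=\gamma_{\tau,j}$. Suppose that $M'\subseteq M\in\Delta$.
If a lighter matching $M''$ realized the same pair as $M'$, then
$(M\setminus M')\cup M''$ would be a lighter matching realizing the
same pair as $M$. Hence $M'\in\Delta$, and $\Delta$ is a simplicial
complex.

The arcs in a clique of $\Delta$ are pairwise disjoint. They form a
matching, so there are at most $d$ of them. By
Proposition~\ref{prop:clique}, $K_d(\Delta)$ is a $d$-colorable complex
with face polynomial $\Gamma_\tau$. Since this polynomial has degree
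$d$, the complex is balanced.
\end{proof}

\section{Log-concavity for tree-like preorders}\label{sec:lc}

Let $\tau$ be tree-like, with forest $F$ and map $\phi$. Consider
integer vectors with three coordinates $\sigma_i,\pi_i,\eps_i$ for each
$i\in E$ and one coordinate $\psi_e$ for each edge $e$ of $F$.
They will record sources, targets, endpoints of either kind, and a flow.
Let $\Lambda$ be the group of integer solutions of
\begin{align}
 \sigma_i+\pi_i-\eps_i&=0 &&(i\in E),\label{eq:label}\\
 \sum_{i:\phi(i)=v}(\sigma_i-\pi_i)
 +\sum_{e\text{ into }v}\psi_e-\sum_{e\text{ out of }v}\psi_e&=0
 &&(v\in V(F)).\label{eq:vertex}
\end{align}
The \emph{level} of $x\in\Lambda$ is $\lambda(x)=\sum_i\pi_i(x)$.
Adding the equations \eqref{eq:vertex} shows that
$\sum_i\sigma_i=\sum_i\pi_i$ on $\Lambda$, so
\begin{equation}\label{eq:level}
 \sum_{i\in E}\eps_i(x)=2\lambda(x).
\end{equation}
A \emph{box} is a product of finite, possibly empty, intervals of
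integers. Let $R$ be the box given by $\sigma_i,\pi_i,\eps_i\in\{0,1\}$
and $0\le\psi_e\le n$. Write $X_j$ for the set of points of level $j$
in $\Lambda\cap R$.

\begin{proposition}[Flow count]\label{prop:flow}
For every $j$, we have $|X_j|=\gamma_{\tau,j}$.
\end{proposition}

\begin{proof}
For a point of $X_j$, put $P=\{i:\pi_i=1\}$ and $N=\{i:\sigma_i=1\}$.
Both sets have size $j$, and they are disjoint by \eqref{eq:label}.
By \eqref{eq:vertex}, $\psi$ is a nonnegative integer flow with a unit
of supply at $\phi(r)$ for each $r\in N$ and a unit of demand at
$\phi(s)$ for each $s\in P$. Decomposing it into directed paths, some
possibly of length zero, shows that $(P,N)$ is matchable.

Conversely, let $(P,N)$ be a disjoint matchable pair of size $j$ with
bijection $\mu$. The pair determines $\sigma$, $\pi$ and $\eps$.
The sum of the directed paths from $\phi(r)$ to $\phi(\mu(r))$ is a
solution $\psi$ of \eqref{eq:vertex} with $0\le\psi_e\le j$.
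It is the only solution, since a forest has no nonzero circulation.
\end{proof}

We say that $z$ lies \emph{between} $x$ and $y$ if it belongs to the
smallest box containing them. In that case $x+y-z$ also lies between
$x$ and $y$.

\begin{lemma}\label{lem:path}
If $x,y\in\Lambda$ and $\lambda(x)>\lambda(y)$, then some $z\in\Lambda$
of level $\lambda(y)+1$ lies between $x$ and $y$.
\end{lemma}

\begin{proof}
Write $x-y$ as a sum of signed unit vectors without cancellation, and
call the summands tokens. A token in an $\eps$-coordinate contributes
$\pm1$ to exactly one of the equations \eqref{eq:label} and
\eqref{eq:vertex}. Every other token contributes $\pm1$ to exactly two.
In each equation the contributions add up to zero, so we can pair the
positive ones with the negative ones.

These pairs are the edges of a multigraph on the tokens. The
$\eps$-tokens have degree one and all other tokens have degree two.
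Each component is thus a cycle without $\eps$-tokens or a path with
exactly two. The sum $g$ of the tokens in a component belongs to
$\Lambda$, and $\lambda(g)\in\{-1,0,1\}$ by \eqref{eq:level}.
These levels add up to $\lambda(x-y)>0$, so $\lambda(g)=1$ for some
component. Take $z=y+g$.
\end{proof}

The next lemma isolates what we need from the induction in
\cite{CI,LY}. For a homomorphism $L:\Lambda\to\Z^2$, a point
$\alpha\in\Z^2$ and a box $B$, write $\Lambda_\alpha=L^{-1}(\alpha)$
and $B_\alpha=B\cap\Lambda_\alpha$. For $s\in\Lambda$, put
$B^s=B\cap(s-B)$. This is a box, and it is preserved by the reflection
$x\mapsto s-x$.

\begin{lemma}\label{lem:box}
Let $\alpha+\alpha'=\beta+\beta'$ in $\Z^2$. Suppose that for all
$x\in\Lambda_\alpha$ and $y\in\Lambda_{\alpha'}$, some point of
$\Lambda_\beta$ lies between $x$ and $y$. Then every box $B$ satisfies
\[
 |B_\alpha|\,|B_{\alpha'}|\le|B_\beta|\,|B_{\beta'}|.
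\]
\end{lemma}

\begin{proof}
We induct on $|B|$, starting from the empty box. Sorting pairs of
points by their sum gives
\begin{equation}\label{eq:sums}
 |B_\alpha|\,|B_{\alpha'}|=\sum_s|B^s_\alpha|,\qquad
 |B_\beta|\,|B_{\beta'}|=\sum_s|B^s_\beta|,
\end{equation}
where $s$ runs over $\Lambda_{\alpha+\alpha'}$. For such $s$, the
reflection shows that $|B^s_\alpha|=|B^s_{\alpha'}|$ and
$|B^s_\beta|=|B^s_{\beta'}|$. If $B^s\ne B$, induction therefore gives
$|B^s_\alpha|\le|B^s_\beta|$. We are done unless $B^s=B$ for some $s$.

In that case $B=s-B$, and $s$ is unique because $B$ is finite and
nonempty. Put $a=|B_\alpha|=|B_{\alpha'}|$ and
$b=|B_\beta|=|B_{\beta'}|$. Comparing the other terms in
\eqref{eq:sums} gives $a^2-a\le b^2-b$. If $a=0$, there is nothing to
prove. If $a\ge1$, the hypothesis gives $b\ge1$. Since $t^2-t$ is
strictly increasing for $t\ge1$, it follows that $a\le b$.
\end{proof}

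\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
For $i\in E$, take $L=(\lambda,\eps_i)$ and
\[
 \alpha=(j+1,1),\qquad\alpha'=(j-1,0),\qquad
 \beta=(j,1),\qquad\beta'=(j,0).
\]
Given $x\in\Lambda_\alpha$ and $y\in\Lambda_{\alpha'}$,
Lemma~\ref{lem:path} provides a point $z$ of level $j$ between them.
One of $z$ and $x+y-z$ has $\eps_i=1$ and so lies in $\Lambda_\beta$.
Thus Lemma~\ref{lem:box} applies.

Let $s\in\Lambda$ have level $2j$, and suppose that $R^s$ is nonempty.
Write $m_h(s)$ for the number of points of level $h$ in
$\Lambda\cap R^s$, and put $D=\{i:\eps_i(s)=1\}$. For $i\in D$ we have
$s\in\Lambda_{\alpha+\alpha'}$. Lemma~\ref{lem:box} for the box $R^s$,
together with the reflection, gives
\begin{equation}\label{eq:probe}
 \bigl|\{x\in\Lambda\cap R^s:\lambda(x)=j+1,\ \eps_i(x)=1\}\bigr|
 \le\bigl|\{x\in\Lambda\cap R^s:\lambda(x)=j,\ \eps_i(x)=1\}\bigr|.
\end{equation}
For $i\notin D$ we have $\eps_i(s)\in\{0,2\}$, and $\eps_i$ equals
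$\eps_i(s)/2$ throughout $R^s$. By \eqref{eq:level}, $|D|$ is an even
number $2k(s)$, and each point of $R^s$ has $\eps_i=1$ for exactly
$2j-k(s)$ indices outside $D$. A point of level $j$ therefore has
$k(s)$ such indices inside $D$, and a point of level $j+1$ has
$k(s)+2$. Summing \eqref{eq:probe} over $i\in D$ yields
\[
 (k(s)+2)\,m_{j+1}(s)\le k(s)\,m_j(s).
\]

The number $m_{j+1}(s)$ counts the pairs in $X_{j+1}\times X_{j-1}$
with sum $s$, and $m_j(s)$ counts those in $X_j\times X_j$.
By Proposition~\ref{prop:flow},
\begin{equation}\label{eq:average}
 \gamma_{\tau,j+1}\gamma_{\tau,j-1}
 \le\sum_{x,y\in X_j}\frac{k(x+y)}{k(x+y)+2}.
\end{equation}
This proves \eqref{eq:lc} if $X_j$ is empty. Otherwise, let $p_i$ be the
proportion of points of $X_j$ with $\eps_i=1$, so that $\sum_ip_i=2j$.
Since $2k(x+y)$ counts the indices with $\eps_i(x)\ne\eps_i(y)$, the
mean of $k(x+y)$ over $X_j\times X_j$ is
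\[
 \sum_{i\in E}p_i(1-p_i)\le2j-\frac{(2j)^2}{n}
 =\frac{2j(n-2j)}{n}=:\kappa.
\]
The function $k/(k+2)$ is increasing and concave for $k\ge0$. By
Jensen's inequality, the right side of \eqref{eq:average} is at most
$\gamma_{\tau,j}^2\,\kappa/(\kappa+2)$. This is \eqref{eq:lc}, because
$2/\kappa=n/(j(n-2j))$. By part (a), the $\gamma$-vector has no
internal zeros, so it is unimodal.
\end{proof}

The forest hypothesis was used only for the uniqueness of the flow in
Proposition~\ref{prop:flow}. If the Hasse diagram of an arbitrary
preorder is used in place of $F$, the same argument gives \eqref{eq:lc}
with each disjoint matchable pair weighted by its number of flows.

\section{Zeros for arbors}\label{sec:zeros}

We use Zhong's recursion \cite[Corollary~6]{Zhong}. For an arbor $T$
with a root block of size $r$ and child subtrees $T_1,\ldots,T_m$,
it reads
\begin{equation}\label{eq:rec}
 C_T(u,q)=\Pi_{\ge0}\Bigl[(u+1+q/u)^r\prod_{\ell=1}^mC_{T_\ell}(u,q)\Bigr],
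 \qquad\Gamma_T(q)=[u^0]\,C_T(u,q).
\end{equation}
Here $\Pi_{\ge0}$ deletes the negative powers of $u$. A leaf block of
size one has $C=1+u$, and a leaf block of size two has $C=1+2q+2u+u^2$.

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
Let $r,k,a,b,M$ be positive integers. Let $T$ have a root block of
size $r$ with two children, each a block of size $k$. Attach $aM$ leaf
blocks of size one to the first child and $bM$ leaf blocks of size two
to the second. Denote the two child subtrees by $T_1$ and $T_2$.

Put $\Omega=\C\setminus\{0,-1/2\}$ and $v=2b/(1+2q)$.
Substitute $u=x/M$ and let $M\to\infty$. Then
\[
 \frac{u+1+q/u}{qM}\to\frac1x,\qquad
 (1+u)^{aM}\to e^{ax},\qquad
 \Bigl(\frac{1+2q+2u+u^2}{1+2q}\Bigr)^{bM}\to e^{vx}.
\]
These limits hold for each coefficient in $x$, locally uniformly for
$q\in\Omega$. The exponents of $x$ are bounded below, so we may multiply
the limits and apply $\Pi_{\ge0}$. By \eqref{eq:rec},
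\[
 \frac{C_{T_1}(x/M,q)}{(qM)^k}\to\sum_{i\ge0}\frac{a^{k+i}x^i}{(k+i)!},
 \qquad
 \frac{C_{T_2}(x/M,q)}{(qM)^k(1+2q)^{bM}}
 \to\sum_{i\ge0}\frac{v^{k+i}x^i}{(k+i)!}.
\]
In the limit, the root extracts the coefficient of $x^r$ from the
product. Hence, locally uniformly on $\Omega$,
\begin{equation}\label{eq:limit}
 \frac{\Gamma_T(q)}{(qM)^{r+2k}(1+2q)^{bM}}
 \to\frac{a^kv^{k+r}}{k!\,(k+r)!}\,
    G_{r,k}\Bigl(\frac{a(1+2q)}{2b}\Bigr),
\end{equation}
where
\[
 G_{r,k}(w)=\sum_{i=0}^r\frac{k!\,(k+r)!}{(k+i)!\,(k+r-i)!}\,w^i.
\]
For fixed $r$, this polynomial tends to $1+w+\cdots+w^r$ as $k\to\infty$.

Let $U\subseteq\Omega$ be an open disc. The positive rational multiples
of roots of unity other than $1$ are dense in $\C$. We can therefore
choose $a,b,r$ and $q_0\in U$ so that $a(1+2q_0)/(2b)$ is a zero of
$1+w+\cdots+w^r$. By Hurwitz's theorem, for large $k$ the right side of
\eqref{eq:limit} has a zero in $U$. It is not identically zero, so a
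second application shows that $\Gamma_T$ has a zero in $U$ for large $M$.

Finally, \eqref{eq:gamma} says that
$H_T(t)=(1+t)^n\Gamma_T\bigl(t/(1+t)^2\bigr)$. The map
$t\mapsto t/(1+t)^2$ is open on $\C\setminus\{-1\}$, so the preimage
of a dense set is dense.
\end{proof}

\begin{example}
Take a root block of size two with $21$ children, all singletons.
Give one of these children $20$ singleton leaves, and give each of the
others one singleton leaf. This arbor $T$ has $63$ elements.
The product of the child polynomials in \eqref{eq:rec} is
\[
 \Bigl((1+u)^{21}+q\,\frac{(1+u)^{20}-1}{u}\Bigr)\bigl((1+u)^2+q\bigr)^{20}.
\]
For $i=0,1,2$, its coefficient of $u^i$ is $(1+q)^{18}c_i$, where
\[
 \begin{aligned}
 c_0&=1+22q+41q^2+20q^3,\\
 c_1&=61+1072q+1201q^2+190q^3,\\
 c_2&=1830+25620q+10490q^2+1140q^3.
 \end{aligned}
\]
Thus $\Gamma_T=(1+q)^{18}g$ with
\[
 \begin{aligned}
 g(q)&=(1+2q)c_0+2qc_1+q^2c_2\\
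     &=1+146q+4059q^2+28124q^3+10910q^4+1140q^5.
 \end{aligned}
\]
As in Patel's example, we test Laguerre's inequality $(g')^2\ge gg''$,
which holds on the real line for every real-rooted polynomial.
At $q=-5$ we have $(g,g',g'')=(-158504,\,176356,\,-412602)$, and the
inequality fails. Hence neither $\Gamma_T$ nor $H_T$ is real-rooted.
\end{example}

\end{document}
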